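# A Short Proof of Consistency for Mutual Information Inference under Unknown Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kammoun, Couillet, Najim and Debbah introduced a G-estimator of the mutual information of a MIMO link whose interference covariance is unknown, and proved its consistency using large random matrix theory. This paper gives an elementary proof. The estimator is the logarithm of a maximum. Once a determinant is expanded in principal minors, maximizing each term supplies the factor that compensates the bias of that minor. Jensen's and Markov's inequalities then give an exponential error bound for all channels, all invertible interference covariances, and any number of observations exceeding the number of receive antennas. The central limit theorem for the estimator is also reproved, from a single integration by parts identity.

## I. Introduction

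A receiver with $N$ antennas may have to predict its achievable rate from only $M$ samples of the surrounding interference. When $M$ and $N$ are comparable, substituting the sample covariance into the mutual information formula gives a biased answer. Kammoun, Couillet, Najim and Debbah [1], building on Vallet and Loubaton [2], constructed a corrected estimator. Their main result is its almost sure consistency [1, Theorem 2]. They also established its Gaussian fluctuations [1, Theorem 4].

The consistency proof in [1] treats the two log-determinants in the mutual information separately. One is handled by integrating a limiting Stieltjes transform. The other uses the deterministic equivalents of [3], extended to zero regularization by control of the smallest sample eigenvalue, followed by a stability analysis of a random fixed point. Couillet, Tiomoko, Zozor and Moisan [4] later estimated a wide class of covariance functionals, including $\log\det(I+C_1^{-1}C_2)$. Their method allows non-Gaussian data, and rests on limiting spectral laws and contour integration around branch cuts.

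In this article, we keep the two determinants together and work at finite $N$. The only distributional fact needed for consistency is that the squared distance from a Gaussian vector to a subspace has a gamma law. No resolvent approximation or eigenvalue estimate is used, and the convergence of the fixed point never has to be studied.

The ingredients are classical. Expansions in principal minors were combined with Jensen's inequality to bound ergodic capacities in [5], [6], and unbiased estimates of the coefficients of a characteristic polynomial appear in [7]. Bounding a positive random estimator by its mean on one side and by convexity on the other is familiar from Barvinok [8]. The stationarity of the fixed point for a concave function is already used in the fluctuation analysis of [1]. What appears to be new is that this concave function can be maximized term by term, which gives consistency directly. For the fluctuations we follow, like [1], the Gaussian interpolation method of [9], with a shorter computation.

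Section II states the problem and reduces it to a scalar maximization. Section III proves consistency. Section IV, which is not needed for Section III, treats the fluctuations, and Section V concludes. The computation behind Section IV is given in the appendices.

*Notations.* The conjugate transpose of $A$ is $A^{\mathsf H}$, its spectral norm is $\|A\|$, and $\preceq$ is the positive semidefinite order. For $J\subset\{1,\dots,N\}$, $A_J$ is the principal submatrix indexed by $J$. Empty products and determinants equal $1$. A standard Gaussian matrix has independent $\mathcal{CN}(0,1)$ entries. We write $d=M-N$ and $\mathbf i^2=-1$.

## II. System model and problem setting

### A. System model

In slot $t\in\{1,\dots,T\}$, the receiver knows the deterministic channel $H_t\in\mathbb C^{N\times n_0}$ and observes the interference
$$Y_t=G_tW_t\in\mathbb C^{N\times M},$$
where $G_t\in\mathbb C^{N\times n}$ is deterministic and unknown. The quantity to be estimated is
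$$\mathcal I=\frac1{NT}\sum_{t=1}^T\Big[\log\det(H_tH_t^{\mathsf H}+G_tG_t^{\mathsf H})-\log\det(G_tG_t^{\mathsf H})\Big].$$

**Assumption 1.** Each $W_t$ is an $n\times M$ standard Gaussian matrix, each $G_tG_t^{\mathsf H}$ is invertible, and $M>N$.

This is all that consistency will require. For large $N$, it is implied by Assumptions 1–4 of [1], which also bound the dimension ratios and the spectra.

### B. The G-estimator

The estimator of [1] is
$$\hat{\mathcal I}_{\rm G}=\frac1{NT}\sum_{t=1}^T\left\{\log\det\Big(I+\hat y_tH_tH_t^{\mathsf H}\big(\tfrac1MY_tY_t^{\mathsf H}\big)^{-1}\Big)+d\Big[\log\frac{M\hat y_t}{d}+1\Big]-M\hat y_t\right\},\tag{1}$$
where $\hat y_t$ is the positive solution of
$$y=\frac yM\operatorname{tr}H_tH_t^{\mathsf H}\Big(yH_tH_t^{\mathsf H}+\tfrac1MY_tY_t^{\mathsf H}\Big)^{-1}+\frac dM.\tag{2}$$

Fix a slot and drop the index $t$. Choose $R$ such that $RGG^{\mathsf H}R^{\mathsf H}=I$ and
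$$A=RHH^{\mathsf H}R^{\mathsf H}=\operatorname{diag}(a_1,\dots,a_N),\qquad a_i\ge0.$$
Then $Z=RY$ is an $N\times M$ standard Gaussian matrix, and $B=ZZ^{\mathsf H}$ is almost surely invertible. Define
$$F(x)=\log\det(I+xAB^{-1})+d\log\frac xd+d-x,\qquad \Delta=\max_{x>0}F(x)-\log\det(I+A).$$

**Lemma 1.** Equation (2) has a unique positive solution $\hat y$. The point $M\hat y$ lies in $[d,M]$ and maximizes $F$. Consequently,
$$N(\hat{\mathcal I}_{\rm G}-\mathcal I)=\frac1T\sum_{t=1}^T\Delta_t.\tag{3}$$

*Proof.* The matrices $HH^{\mathsf H}(YY^{\mathsf H})^{-1}$ and $AB^{-1}$ are similar. Let $\lambda_i\ge0$ be their eigenvalues. Then
$$F'(x)=\sum_{i=1}^N\frac{\lambda_i}{1+x\lambda_i}+\frac dx-1\tag{4}$$
is strictly decreasing, nonnegative at $d$, and nonpositive at $M$. Equation (2) says that $F'(My)=0$. The term in braces in (1) is $F(M\hat y)$, and the corresponding term of $\mathcal I$ is $\log\det(I+A)$. ∎

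## III. Convergence of the G-estimator

The following theorem contains [1, Theorem 2].

**Theorem 1 (Consistency).** Let Assumption 1 hold. For every $\eta>0$,
$$\mathbb P\big(|\hat{\mathcal I}_{\rm G}-\mathcal I|\ge\eta\big)\le (N+2)\,\frac{M}{M-N}\,e^{-N\eta}\le (N+2)^2e^{-N\eta}.\tag{5}$$
In particular, $\hat{\mathcal I}_{\rm G}-\mathcal I\to0$ almost surely as $N\to\infty$.

For $0\le k\le N$, set
$$b_k=\max_{x>0}\;x^k\Big(\frac xd\Big)^de^{d-x}=\frac{(d+k)^{d+k}}{d^d\,e^{k}}=\exp\int_d^{d+k}\log x\,\mathrm dx.$$
The maximum is attained at $x=d+k$. These numbers are the right normalization for the minors of $B^{-1}$.

**Lemma 2.** For every $J\subset\{1,\dots,N\}$, the variable $\xi_J=b_{|J|}\det (B^{-1})_J$ satisfies
$$\mathbb E\,\xi_J\le\frac Md,\qquad \mathbb E\,\xi_J^{-1}\le\frac Md.$$

*Proof.* Let $k=|J|$. Jacobi's identity gives $1/\det(B^{-1})_J=\det B/\det B_{J^c}$. Orthogonalize the rows of $Z$, taking those indexed by $J$ last. This ratio of Gram determinants is the product of the squared distances from each of the last $k$ rows to the span of its predecessors.

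Given its predecessors, a row with $N-i$ of them has squared distance $\gamma_i\sim\mathrm{Gamma}(d+i,1)$. Hence $1/\det(B^{-1})_J=\gamma_1\cdots\gamma_k$ with independent factors (the Bartlett decomposition [10]). Since $\mathbb E\gamma_i=d+i$ and $\mathbb E\gamma_i^{-1}=1/(d+i-1)$,
$$\mathbb E\,\xi_J=\frac{b_k}{\prod_{i=1}^k(d+i-1)},\qquad \mathbb E\,\xi_J^{-1}=\frac{\prod_{i=1}^k(d+i)}{b_k}.$$
Because the logarithm is increasing, the integral formula places $b_k$ between these two products. Their ratio is $(d+k)/d\le M/d$. ∎

*Proof of Theorem 1.* The weights $\pi_J=\prod_{i\in J}a_i/\det(I+A)$ are nonnegative and sum to $1$. Expanding $\det(I+xAB^{-1})$ in principal minors gives
$$e^{\Delta}=\max_{x>0}\sum_J\pi_J\det(B^{-1})_J\;x^{|J|}\Big(\frac xd\Big)^de^{d-x}.$$
Put $S=\sum_J\pi_J\xi_J$. Then
$$\frac S{N+1}\le e^\Delta\le S.\tag{6}$$
For the upper bound, maximize each term separately. For the lower bound, choose $k\in\{0,\dots,N\}$ such that the terms with $|J|=k$ contribute at least $S/(N+1)$ to $S$, and take $x=d+k$.

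By convexity, $S^{-1}\le\sum_J\pi_J\xi_J^{-1}$. Lemma 2 and (6) therefore give
$$\mathbb E\,e^{\Delta}\le\frac Md,\qquad \mathbb E\,e^{-\Delta}\le(N+1)\frac Md.$$
By (3) and the convexity of the exponential, the same two bounds hold with $N(\hat{\mathcal I}_{\rm G}-\mathcal I)$ in place of $\Delta$. Markov's inequality, applied to each tail, gives (5), since $M/d=1+N/d\le N+1$. The bound is summable in $N$, so the Borel–Cantelli lemma completes the proof. ∎

**Remark 1.** The bound (5) does not involve $H_t$, $G_t$, $n$, $n_0$ or $T$, and the slots need not be independent. Consistency holds even when $M=N+1$. If the systems are indexed by $n$ with $\liminf N/n>0$, as in [1], the bound is also summable in $n$.

## IV. Fluctuations of the G-estimator

We now add conditions that keep the variance from degenerating.

**Assumption 2.** The number $T$ is fixed, $W_1,\dots,W_T$ are independent, and $1<\liminf M/N\le\limsup M/N<\infty$. There is $\delta>0$ such that, for all $t$ and all large $N$, $\|G_t\|\le1/\delta$ and $H_tH_t^{\mathsf H}$ has at least $\delta N$ eigenvalues greater than $\delta$.

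These conditions follow from Assumptions 1–5 of [1] and the independence of the slots, which is also used there. Unlike [1], we allow $H_t$ to have full rank.

For one slot, define
$$P=A(I+A)^{-1},\quad \mu=\operatorname{tr}P,\quad u=d+\mu,\quad v=\operatorname{tr}P(I-P),\quad \theta(A)=\log\frac{u^2}{d(u+v)}.$$
We have $u=M-\operatorname{tr}(I+A)^{-1}$ and $u+v=M-\operatorname{tr}(I+A)^{-2}$. Thus $u/M$ is the deterministic point $y_{N,t}$ of [1], and
$$\theta_N=\frac1{T^2}\sum_{t=1}^T\theta(A_t)$$
is the variance in [1, Theorem 4]. As in [1], we compare the maximum of $F$ with its value at the deterministic point. Let
$$g=F(u)-\log\det(I+A).$$

**Lemma 3.** Let Assumption 1 hold. There is an absolute constant $C$ such that:

1. $\Delta\ge g$ and $\mathbb E(\Delta-g)\le NM^2/(2d^4)$;
2. $\big|\mathbb E\,e^{\mathbf i\omega g}-e^{-\omega^2\theta(A)/2}\big|\le C(1+|\omega|)^5N/d^2$ for every real $\omega$.

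*Proof.* See Appendices A and B. ∎

**Theorem 2 (Central limit theorem).** Let Assumptions 1 and 2 hold. Then $0<\liminf\theta_N\le\limsup\theta_N<\infty$, and
$$\frac N{\sqrt{\theta_N}}\big(\hat{\mathcal I}_{\rm G}-\mathcal I\big)\xrightarrow{\ \mathcal D\ }\mathcal N(0,1).$$

*Proof.* Since $0\le v\le\mu$ and $u\le M$, we have $d(u+v)\le u^2-\mu^2$. Hence
$$\log\Big(1+\frac{\mu^2}{M^2}\Big)\le\theta(A)\le\log\frac Md.$$
By Assumption 2, $A$ has at least $\delta N$ eigenvalues greater than $\delta^3$. So $\mu/M$ stays away from zero, which proves the bounds on $\theta_N$.

Fix $\omega$. The sequence $\omega_N=\omega/(T\sqrt{\theta_N})$ is bounded. By (3), independence and Lemma 3, the characteristic function of the normalized error is
$$\prod_{t=1}^T\mathbb E\,e^{\mathbf i\omega_N\Delta_t}=\prod_{t=1}^T\Big(e^{-\omega_N^2\theta(A_t)/2}+\mathcal O(N^{-1})\Big)=e^{-\omega^2/2}+\mathcal O(N^{-1}).$$
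Lévy's continuity theorem concludes the proof. ∎

**Remark 2.** Lemma 3 also gives the fluctuations of the plug-in statistic $\log\det(I+MyAB^{-1})$, studied in [1, Theorem 3] for fixed $y>0$. There is a unique $s\in[y,My/d]$ with $s\,u(sA)=My$. The statistic equals $g$, computed for the matrix $sA$, plus the constant $\log\det(I+sA)-d\log(u/d)+u-d$, where $u=u(sA)$. Its asymptotic variance is therefore $\theta(sA)$.

## V. Conclusion

The consistency of the G-estimator follows from an expansion in principal minors and two moments of the gamma distribution. The resulting error bound is explicit and uniform over channels and interference covariances. The Gaussian fluctuations can also be obtained without any asymptotic result from random matrix theory. Both proofs use the Gaussian interference model of [1].

## Appendix A. Proof of Lemma 3, item 1

For fixed $B$, the quantities $g$, $\Delta$ and $\theta$ are continuous in $A$. By Fatou's lemma and dominated convergence, we may assume in both appendices that $A$ is positive definite.

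### A. Notations

Set
$$X=uA,\qquad Q=(B+X)^{-1},\qquad q=\operatorname{tr}PQ,\qquad \varepsilon=\operatorname{tr}XQ-\mu,\qquad \Psi=e^{\mathbf i\omega g}.$$
For a deterministic diagonal matrix $D$, set
$$\widetilde D=D(I-P),\qquad \rho_D=\operatorname{tr}DQ-\frac1u\operatorname{tr}\widetilde D.$$
Then $\widetilde A=P$, $u\rho_A=\varepsilon$ and $\rho_P=q-v/u$.

For a function $\Phi$ of $B$, let $\partial_D\Phi$ be its differential, extended complex-linearly and evaluated in the direction $DQB$. Up to a constant, $g=\log\det(B+X)-\log\det B$. Using $QB=I-QX$, we get
$$\partial_Dg=-\operatorname{tr}DQXQ,\qquad \partial_D\varepsilon=-\operatorname{tr}DQBQXQ.$$
Let $K=Q^{1/2}XQ^{1/2}$, so that $0\preceq K\preceq I$. Then $QXQ=Q^{1/2}KQ^{1/2}$ and $QBQXQ=Q^{1/2}(I-K)KQ^{1/2}$ both lie between $0$ and $Q$. Therefore
$$0\le \operatorname{tr}DQ\le q,\quad |\partial_Dg|\le q,\quad |\partial_D\varepsilon|\le q\qquad\text{whenever }0\preceq D\preceq P.\tag{7}$$

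### B. Integration by parts

We claim that, for $\Phi\in\{1,\varepsilon,\Psi,\varepsilon\Psi\}$,
$$\mathbb E\big[(u\rho_D+\varepsilon\operatorname{tr}\widetilde DQ)\,\Phi\big]=-\mathbb E\,\partial_{\widetilde D}\Phi.\tag{8}$$
This is an identity of Stein–Haff type [11].

To prove it, apply the Gaussian formula $\mathbb E[\overline{Z_{ij}}f]=\mathbb E[\partial f/\partial Z_{ij}]$ to $f=(DQZ)_{ij}\Phi$. If $z_j$ is the $j$th column of $Z$, then
$$\frac{\partial B}{\partial Z_{ij}}=e_iz_j^{\mathsf H},\qquad \frac{\partial(DQZ)_{ij}}{\partial Z_{ij}}=(DQ)_{ii}(1-z_j^{\mathsf H}Qz_j).$$
Summing over $i$ and $j$ yields
$$\mathbb E[\Phi\operatorname{tr}DQB]=\mathbb E[\Phi\,(M-\operatorname{tr}QB)\operatorname{tr}DQ]+\mathbb E\,\partial_D\Phi.$$
Substitute $\operatorname{tr}DQB=\operatorname{tr}D-\operatorname{tr}DXQ$ and $M-\operatorname{tr}QB=u+\varepsilon$. Replacing $D$ by $\widetilde D$ and using $\widetilde D(uI+X)=uD$ gives (8).

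The integration by parts is legitimate. The matrix $Q$ is bounded because $A$ is positive definite. The $M-1\ge N$ columns other than $z_j$ almost surely span $\mathbb C^N$. Conditionally on them, $f$ is thus smooth in $z_j$, and it is polynomially bounded together with its first derivatives. All terms are also integrable without conditioning, since $|(Z^{\mathsf H}B^{-1})_{ji}|^2\le(B^{-1})_{ii}$ and $\mathbb E(B^{-1})_{ii}=1/d$.

### C. Moment estimates

Take $D=P$ and $\Phi=1$ in (8). Since $\varepsilon\ge-\mu$ and $0\le\operatorname{tr}\widetilde PQ\le q$,
$$v=\mathbb E[uq+\varepsilon\operatorname{tr}\widetilde PQ]\ge d\,\mathbb Eq.$$
Next take $D=A$ and $\Phi=\varepsilon$. By (7),
$$\mathbb E[\varepsilon^2(1+q)]\le\mathbb Eq\le\frac vd.\tag{9}$$

We have $F'(u)=\operatorname{tr}AQ+d/u-1=\varepsilon/u$. By (4), $F''\le-d/M^2$ on $[d,M]$, and this interval contains both $u$ and the maximizer of $F$. Hence
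$$0\le\Delta-g\le\frac{M^2}{2d}\,\frac{\varepsilon^2}{u^2}.$$
Item 1 follows from (9), $u\ge d$ and $v\le N$. ∎

## Appendix B. Proof of Lemma 3, item 2

### A. Two consequences of (8)

By (9), each of $\mathbb Eq$, $\mathbb E[|\varepsilon|q]$ and $\mathbb E[\varepsilon^2q]$ is at most $v/d$. Apply (8) with $\Phi=\Psi$ and with $\Phi=\varepsilon\Psi$, and use (7). This gives
$$\big|\mathbb E[\rho_D\Psi]\big|+\big|\mathbb E[\varepsilon\rho_D\Psi]\big|\le(3+2|\omega|)\frac v{d^2}\qquad\text{whenever }0\preceq D\preceq P.\tag{10}$$

Write $\rho=\rho_P$, $c=1+v/u$ and $h=\operatorname{tr}PQXQ$, so that $1+q=c+\rho$. With $D=A$ and $\Phi=\Psi$, identity (8) becomes
$$c\,\mathbb E[\varepsilon\Psi]=\mathbf i\omega\,\mathbb E[h\Psi]-\mathbb E[\varepsilon\rho\Psi].\tag{11}$$

### B. Interpolation

Replace $A$ by $e^\tau A$, $\tau\le0$, in all the definitions, and let a dot denote $\mathrm d/\mathrm d\tau$. Put $\alpha=\operatorname{tr}P(I-P)^2$, so that $0\le\alpha\le v\le u$. Then
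$$\dot P=P(I-P),\qquad \dot\mu=\dot u=v,\qquad \dot v=2\alpha-v,\qquad \dot X=cX.$$
In particular, $1\le c\le2$ and $|\dot c|\le2$. Differentiating $\theta$, $g$ and $\rho=q-v/u$ gives
$$\begin{aligned}
\tfrac12\dot\theta&=\frac vu-\frac\alpha{u+v}\in[0,1],\\
\dot g&=c(\mu+\varepsilon)+\frac{dv}u-v-\mu=c\,\varepsilon,\\
\dot\rho&=\operatorname{tr}\dot PQ-ch-\frac{2\alpha-v}u+\frac{v^2}{u^2}=\rho_{\dot P}+c\big(\tfrac12\dot\theta-h\big).
\end{aligned}\tag{12}$$

The term $h$ occurs in both (11) and (12). Instead of estimating it, we cancel it by adding a corrector to the characteristic function, in the manner of the perturbed test function method [12]. Define
$$\chi(\tau)=\mathbb E\Big[\Big(1-\frac{\omega^2\rho}c\Big)\Psi\Big].$$
We may differentiate under the expectation, because $Q$ is bounded locally uniformly in $\tau$. By (11) and (12),
$$\dot\chi=-\frac{\omega^2}2\dot\theta\,\mathbb E\Psi-\mathbf i(\omega+\omega^3)\,\mathbb E[\varepsilon\rho\Psi]-\frac{\omega^2}c\,\mathbb E[\rho_{\dot P}\Psi]+\frac{\omega^2\dot c}{c^2}\,\mathbb E[\rho\Psi].$$
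Since $0\preceq\dot P\preceq P$, inequality (10) bounds the last three terms. It also bounds $\chi-\mathbb E\Psi$. Thus, for an absolute constant $C_0$,
$$\Big|\dot\chi+\frac{\omega^2}2\dot\theta\,\chi\Big|\le C_0(1+|\omega|)^5\frac v{d^2}.$$

As $\tau\to-\infty$, we have $\theta\to0$, $v\to0$ and $g\to0$ almost surely, so $\chi\to1$. Integrate the derivative of $e^{\omega^2\theta/2}\chi$, using that $\theta$ is nondecreasing and that $v=\dot\mu$. We obtain
$$\big|\chi(0)-e^{-\omega^2\theta(A)/2}\big|\le\frac{C_0(1+|\omega|)^5}{d^2}\int_{-\infty}^0v\,\mathrm d\tau\le C_0(1+|\omega|)^5\frac N{d^2}.$$
A last use of (10) replaces $\chi(0)$ by $\mathbb E\,e^{\mathbf i\omega g}$, which proves item 2. ∎
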